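\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.0in]{geometry}
\newcommand{\fp}{\mathrm{f.p.}\!\int}
\newcommand{\Ain}{A_{\rm in}}
\newcommand{\Aout}{A_{\rm out}}

\title{Analytic quasinormal mode spectra for odd and even parity perturbations of black holes with smeared matter sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find in closed form the leading correction to the Quasi Normal Mode (QNM) frequencies of a black hole whose mass $M$ is smeared into a Gaussian of width $\sqrt\Theta$. The formula applies to each multipole and overtone, in both parities, and its relative error is proved to be $\mathcal O(\Theta/M^2)$. A Schwarzschild frequency $\omega_n$ moves by an explicit multiple of $(M^2/\Theta)^{1/2+4iM\omega_n}e^{-M^2/\Theta}$. The effect comes from a thin layer at the horizon, and no WKB formula of fixed order reproduces it as $\Theta\to0$. With the matter described by nonlinear electrodynamics, we show that smearing splits the odd and even frequencies of each such mode. We also prove that the exterior has no growing mode with $l\ge2$ of either parity, for all $\Theta$ up to extremality. This follows from a sharp version of the Moreno--Sarbach stability criterion.
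\end{abstract}

\section{Introduction}

Gravitational waves from merging black holes \cite{ligo} allow the geometry near a horizon to be tested by observation. The last part of such a signal is a sum of damped oscillations, the Quasi Normal Modes (QNMs), whose complex frequencies depend only on the remnant \cite{review}. Any proposed modification of a black hole can therefore be confronted with data once its QNM spectrum is known.

A much studied modification is due to Nicolini, Smailagic and Spallucci \cite{nss}, who removed the central singularity by replacing the point mass with a Gaussian of width $\sqrt\Theta$. Its QNMs were computed to third order in WKB by Liang \cite{liang}. Das, Pramanik and Ghosh \cite{dpg} treated the odd parity gravitational modes to sixth order and reported large corrections. They left open whether the odd and even spectra still coincide.

Later work has been numerical. Batic et al.\ \cite{bknr} found that the WKB series for this metric can fail to converge. Batic and Dutykh \cite{bd} used a spectral method and saw no unstable scalar, electromagnetic or axial mode. L\"utf\"uo\u{g}lu et al.\ \cite{lut} took the equation of \cite{dpg} to sixteenth order in WKB with Pad\'e resummation. These papers tabulate frequencies at chosen parameter values. They do not give the dependence on $\Theta$ analytically, and they do not treat even parity.

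We go beyond them in three respects. First, we derive the $\Theta$-correction in closed form with a controlled error, eqn.~\eqref{main}. For the equation of \cite{dpg} we obtain its expansion to all orders in $\Theta/M^2$. Second, we prove that isospectrality fails, mode by mode. Parity splitting has been found numerically for other kinds of matter \cite{chav,ny,dest}, whereas here it is an explicit function of $l$ and $\omega_n$. Third, we prove even parity stability. The standard criterion \cite{ms,nys}, still in use \cite{romero}, contains an upper bound that the Gaussian violates for every $\Theta$. We show that this bound can be dropped.

Several of our tools are known. The coupled perturbation equations are those of Moreno and Sarbach \cite{ms}. First order perturbation theory for QNMs of black holes surrounded by matter is due to Leung et al.\ \cite{leung}, and the regularization of QNM integrals at the horizon goes back to Leaver \cite{leaver86}. The stability proof uses the $S$-deformation method \cite{ik,kt} with a new choice of $S$.

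The paper is arranged as follows. Sec.~\ref{rev} reviews the Schwarzschild modes and sets up the method. In Sec.~\ref{pert} we give the perturbation equations, and in Sec.~\ref{stab} we prove stability. The QNM correction is derived in Sec.~\ref{der} and compared with earlier work in Sec.~\ref{res}. Sec.~\ref{obs} deals with its observational size, and Sec.~\ref{conc} concludes.

\section{Schwarzschild QNMs and their displacement: a brief review}
\label{rev}

We take $G=c=2M=1$ unless $M$ is displayed. The time dependence is $e^{-i\omega t}$, a prime denotes $d/dr$, and
\begin{align}
L=l(l+1),\qquad \lambda=L-2,\qquad \nu=-4iM\omega,\qquad l\ge2 .
\end{align}

\noindent{\bf (a) Quasi-normal modes:}

\medskip
Let $f_0=1-1/r$ and $r_\star=r+\ln(r-1)$. Perturbations of the Schwarzschild metric obey $-d^2\psi/dr_\star^2+f_0U_0\psi=\omega^2\psi$, where $f_0U_0$ is the Regge--Wheeler or the Zerilli potential. With $\psi=e^{-i\omega r_\star}\phi$ this becomes
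\begin{align}
\mathcal D_0\phi\equiv(f_0\phi')'+\nu\phi'-U_0\phi=0 .
\label{D0}
\end{align}
We work in the half plane ${\rm Re}\,\omega>0$, where $\nu$ is not real. The mirror modes follow from $\omega\to-\bar\omega$.

Two solutions are holomorphic in $\omega$ there \cite{leaver86}. The ingoing solution $\phi_{\rm in}$ is analytic at $r=1$, with $\phi_{\rm in}(1)=1$. The outgoing solution $\phi_{\rm up}$ has $\psi\sim e^{i\omega r_\star}$ at infinity and is defined by continuation from ${\rm Im}\,\omega>0$. At large $r$,
\[
\psi_{\rm in}\sim\Ain e^{-i\omega r_\star}+\Aout e^{i\omega r_\star}.
\]
By a Schwarzschild mode $\omega_n$ we shall mean a simple zero of $\Ain$ in this half plane. Simplicity means that the excitation factor
\begin{align}
B=\frac{\Aout}{2\omega\,d\Ain/d\omega}\bigg|_{\omega_n}
\end{align}
is finite, as it is for the modes tabulated in \cite{zbc}. The two parities have the same $\Ain$, while \cite{chandra,zbc}
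\begin{align}
\frac{\Aout^{\rm even}}{\Aout^{\rm odd}}=\frac{B^{\rm even}}{B^{\rm odd}}=\frac{L\lambda-3\nu}{L\lambda+3\nu}.
\label{chand}
\end{align}

\noindent{\bf (b) An exact identity for the frequency:}

\medskip
Call a function \emph{rapidly decreasing} if it and its derivative fall faster than every exponential as $r\to\infty$. Let $\phi$ be smooth on $r\ge1$ and analytic at $r=1$, and let $\phi-\alpha\phi_{\rm up}$ be rapidly decreasing for some constant $\alpha$. Then
\begin{align}
2i\omega\Ain(\omega)\,\alpha=\fp_1^\infty w\,\phi_{\rm in}\,\mathcal D_0\phi\;dr,\qquad w=e^{\nu r_\star}=e^{\nu r}(r-1)^\nu .
\label{ident}
\end{align}
The finite part is defined by integrating the series at $r=1$ term by term, with $\int_0^ax^{\mu-1}dx=a^\mu/\mu$.

To prove \eqref{ident}, note that the integrand is the derivative of $wf_0(\phi_{\rm in}\phi'-\phi\phi_{\rm in}')$. At infinity this tends to $\alpha$ times the Wronskian $2i\omega\Ain$. Near $r=1$ it is $(r-1)^{\nu+1}$ times an analytic function, so it contributes nothing to the finite part.

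\section{Black hole with a smeared (Gaussian) matter distribution}

\subsection{Perturbations of the spacetime}
\label{pert}

The metric of \cite{nss} is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, with
\begin{align}
f=1-\frac{1-g(r)}{r},\qquad g(r)=\frac2{\sqrt\pi}\,\Gamma\!\left(\tfrac32,\sigma r^2\right),\qquad \sigma=\frac{M^2}{\Theta}.
\end{align}
Here $g$ is the fraction of the mass outside radius $r$. The source has density $\rho$, radial pressure $-\rho$ and tangential pressure $p=-\rho-r\rho'/2$. We define
\begin{align}
q=8\pi r^2\rho=-g',\qquad s=16\pi r^2(\rho+p)=2q-rq',\qquad \kappa=\frac{dp}{d\rho}=-\frac{rs'}{2s},
\label{defs}
\end{align}
so that $rf'=1-f-q$. For the Gaussian,
\begin{align}
q=\frac{4\sigma^{3/2}}{\sqrt\pi}\,r^2e^{-\sigma r^2},\qquad s=2\sigma r^2q,\qquad \kappa=\sigma r^2-2 .
\end{align}
The tortoise coordinate is fixed by $dr_\Theta=dr/f$ and $r_\Theta-r_\star\to0$ at infinity. We study three problems of the form
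\begin{align}
-\frac{d^2u}{dr_\Theta^2}+fUu=\omega^2u .
\label{master}
\end{align}

\emph{Case I: odd parity without matter excitation.} This is the equation of \cite{dpg}, and the ``down'' equation of \cite{lut}. There is one component $u=\Psi$, and
\begin{align}
r^2U_{11}=\lambda+2f-rf' .
\label{UI}
\end{align}

Even parity perturbations compress the matter, so they require a matter model. We use the standard one for sources with radial pressure $-\rho$, a magnetic monopole in nonlinear electrodynamics \cite{bron}. Its Lagrangian is $\mathcal L(F)=4\pi\rho(r)$, with $r$ eliminated through $F=Q^2/2r^4$. Then $s=4Q^2\mathcal L_F/r^2$ and $\kappa=1+2F\mathcal L_{FF}/\mathcal L_F$, and the charge $Q$ drops out.

Whenever $\mathcal L_F>0$, the linearized field equations reduce to \eqref{master} with a symmetric $2\times2$ matrix $U$. It acts on $u=(\Psi,\Phi)$, a gravitational and a matter amplitude. We quote $U$ from eqns.~(26) and (46) of \cite{ms}, using the electric--magnetic duality stated there and reversing the sign of $\Phi$. In both parities $r^2U_{12}=\sqrt{\lambda s}\,W$, and we put $\beta=(\kappa-1)/r$.

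\emph{Case II: odd parity with matter excitation.} Here $U_{11}$ is given by \eqref{UI}, and
\begin{align}
W=1,\qquad r^2U_{22}=L+s+r^2\big[f\beta^2+(f\beta)'\big].
\end{align}

\emph{Case III: even parity.} Define
\begin{align}
H=L-2f+rf',\qquad W_0=\frac{L-2f-rf'}{H}+\frac{2f(\lambda+s)}{H^2}.
\end{align}
Then
\begin{align}
r^2U_{11}&=rf'+\lambda W_0,\qquad W=W_0+\frac{2f\kappa}{H},\nonumber\\
r^2U_{22}&=\kappa L+s\Big(W_0+\frac{4f\kappa}{H}\Big)+r^2\big[f\beta^2-(f\beta)'\big].
\label{UIII}
\end{align}

For the Gaussian, $U_{22}$ grows like $\sigma^2r^2$, so the matter amplitude cannot radiate to infinity. A QNM of a non-extremal hole is thus a nonzero solution with the following properties: $e^{i\omega r_\Theta}u$ is analytic at the event horizon, and both $\Phi$ and $\Psi-\alpha\psi_{\rm up}$ are rapidly decreasing for some $\alpha$.

\subsection{Stability of the perturbations}
\label{stab}

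In this subsection $\rho$ is any profile with $s>0$ outside the event horizon $r_h$. Suppose that
\begin{align}
U=S'+S^2/f+\tilde U
\label{Sdef}
\end{align}
for a real symmetric matrix $S$. For compactly supported $u$, integration by parts gives
\begin{align}
\mathcal E[u]\equiv\int\Big(\Big|\frac{du}{dr_\Theta}\Big|^2+f\,u^\dagger Uu\Big)dr_\Theta
=\int\Big(\Big|\frac{du}{dr_\Theta}-Su\Big|^2+f\,u^\dagger\tilde Uu\Big)dr_\Theta .
\end{align}
A growing mode has ${\rm Im}\,\omega>0$, with $u$ and $du/dr_\Theta$ square integrable. Multiply \eqref{master} by $\chi^2u^\dagger$, where $\chi$ is a real cutoff that tends to $1$ with uniformly small derivative. This gives $\omega^2\int|u|^2dr_\Theta=\lim\mathcal E[\chi u]$. If $\tilde U\ge0$, then $\omega^2\ge0$, which is a contradiction.

Introduce
\[
v=(\sqrt\lambda,\sqrt s)^T,\qquad \Pi=vv^T,\qquad P={\rm diag}(0,1),\qquad D=1-\kappa P .
\]
The odd cases are known to be stable \cite{ms,lut}. In case I one takes $S=-f/r$, which gives $\tilde U=\lambda/r^2$. In case II one takes $S=-fD/r$, which gives $\tilde U=(\Pi+LP)/r^2$.

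In case III, eqn.~\eqref{defs} implies $(rH)'=\lambda+s$. Since $H(r_h)\ge L$, the function $H$ is positive in the exterior, as noted in \cite{ms}. We choose
\begin{align}
S=\frac fr\Big(D-\frac{\Pi}{H}\Big).
\end{align}
With $N=P\Pi+\Pi P$ we have
\[
\Pi^2=(\lambda+s)\Pi,\qquad r\Pi'=-\kappa N,\qquad D\Pi+\Pi D=2\Pi-\kappa N .
\]
It follows that
\begin{align}
r^2\Big(S'+\frac{S^2}{f}\Big)={}&{\rm diag}\Big(rf',\;r^2\big[f\beta^2-(f\beta)'\big]\Big)\nonumber\\
&+\Big[\frac{2f(\lambda+s)}{H^2}-\frac{2f+rf'}{H}\Big]\Pi+\frac{2f\kappa}{H}\,N .
\end{align}
The coefficient of $\Pi$ is $W_0-L/H$. Subtracting from \eqref{UIII} therefore leaves
\begin{align}
\tilde U=\frac{L}{r^2}\Big(\frac{vv^T}{H}+\kappa P\Big).
\label{Ut}
\end{align}
Hence \emph{there is no growing mode with $l\ge2$ whenever $s>0$ and $\kappa\ge0$ outside the horizon.}

The criterion of \cite{ms,nys} requires in addition $\rho\ge0$ and $2f\kappa\le L$. For the Gaussian the last condition fails at large $r$, for every $l$ and $\Theta$. The condition that we retain is necessary, because $\kappa<0$ on an exterior interval produces growing modes at large $l$ \cite{ms}.

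It remains to check that $\kappa>0$ outside the Gaussian black hole. With $z=\sigma r^2$, the series for the incomplete Gamma function gives
\begin{align}
rf'=\frac{2z^{3/2}e^{-z}}{\sqrt\pi\,r}\Big[\sum_{k\ge0}\frac{z^k}{(3/2)_{k+1}}-2\Big],
\end{align}
where $(a)_k=a(a+1)\cdots(a+k-1)$. For $z\le2$ the sum is at most $\frac23\big(1+\frac45+\frac{16}{35}\cdot\frac95\big)<2$, so $f'<0$ there. Since $f'(r_h)\ge0$, the exterior lies in $z>2$, where $\kappa=z-2>0$. Thus \emph{every Gaussian black hole, including the extremal one, is mode stable for $l\ge2$ in all three cases.} The instability of the core found in \cite{dft} lies inside the horizon and is not excluded by this result.

\subsection{QNM shift due to the smeared matter}
\label{der}

Fix $l$ and a Schwarzschild mode $\omega_n$, and let $\phi_n$ be $\phi_{\rm in}$ at $\omega_n$. Let $\Omega$ be a closed disc about $\omega_n$, within ${\rm Re}\,\omega>0$, that contains no other zero of $\Ain$. We take $\omega\in\Omega$ and $\sigma$ large. The constants $C$ and $K$ are independent of $\sigma$ and may change from line to line.

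The matter outside the horizon occupies a layer of thickness $1/\sigma$. We therefore set
\begin{align}
y=2\sigma(r-1),\qquad E=e^{-\sigma(r^2-1)}=e^{-y-y^2/4\sigma},\qquad \epsilon=g(1).
\end{align}
A hat will denote division by $\epsilon$. The expansion
\begin{align}
g=2\sqrt{\sigma/\pi}\;re^{-\sigma r^2}\Big[1+\frac1{2\sigma r^2}+\mathcal O(\sigma^{-2})\Big]
\label{gexp}
\end{align}
shows that $\hat g$, $\hat q$ and $\hat s$ equal $rE$, $2\sigma r^2E$ and $4\sigma^2r^4E$, up to factors $1+\mathcal O(1/\sigma)$.

We now replace $g$ by $\eta\hat g$, where $\eta$ is an independent complex parameter whose physical value is $\epsilon$. This leaves $\kappa$ unchanged. Writing $(\Psi,\Phi)=e^{-i\omega r_\Theta}(\phi,\sqrt\eta\,Z)$ turns \eqref{master} into
\begin{align}
(f\phi')'+\nu\phi'-U_{11}\phi&=2\sigma\eta\,cZ,\label{e1}\\
\frac1{2\sigma}\big[(fZ')'+\nu Z'-U_{22}Z\big]&=c\,\phi,\qquad c=\frac{\sqrt{\lambda\hat s}\,W}{2\sigma r^2}.\label{e2}
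\end{align}
In case I the function $Z$ is absent. We shall show that the frequency is holomorphic in $\eta$ on a disc whose radius is a power of $1/\sigma$. Since $\epsilon$ is exponentially small, first order in $\eta$ is then accurate.

\medskip\noindent{\bf (a) The matter equation at $\eta=0$:}

\medskip
Let $\mathcal M$ be the operator on the left of \eqref{e2} at $\eta=0$, and let $c_0$ be $c$ at $\eta=0$. In the variable $y$, the coefficients of $\mathcal M$ differ by $\mathcal O(\sigma^{-1}(1+|y|)^K)$ from those of
\begin{align}
\mathcal M_\infty=y\,\partial_y^2+(1+\nu)\,\partial_y-\frac y4-\frac{\tau-1}{2},
\end{align}
where $\tau=2$ in case II and $\tau=L$ in case III.

Put $m=y^{\nu/2}e^{\nu(r-1)/2}$, which is a constant multiple of $e^{-i\omega r_\star}$. For $y\ge1$, the equation $\mathcal MZ=h$ becomes, with $\xi=mZ$,
\begin{align}
-\frac{d^2\xi}{dr_\star^2}+\mathcal V\xi=-\frac yr\,mh,\qquad \mathcal V=f_0U_{22}-\omega^2=\frac{y^2}4+\mathcal O(y).
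\end{align}
The estimate of $\mathcal V$ is uniform in $\sigma$, because $f_0\beta=y/2-3f_0/r$ and $2\sigma f_0=y/r$. Fix $Y\ge1$, independent of $\sigma$, such that ${\rm Re}\,\mathcal V\ge y$ for $y\ge Y$.

Wherever $\xi\ne0$ we have
\[
\frac{d^2|\xi|}{dr_\star^2}\ge({\rm Re}\,\mathcal V)\,|\xi|-y\,|mh| .
\]
Apply the maximum principle on finite intervals, with $\xi=0$ at the far end, and let that end go to infinity. For each prescribed $\xi(Y)$ this gives a solution on $y\ge Y$ with
\begin{align}
\sup|\xi|\le|\xi(Y)|+\sup|mh| .
\label{maxp}
\end{align}
It is the only bounded solution, since the modulus of the difference of two would be convex, bounded and zero at $Y$. It is holomorphic in $\omega$ by Vitali's theorem. The equation bounds $d\xi/dr_\star$ by $Cy^K$ times the right side of \eqref{maxp}. If $h$ falls faster than every exponential, comparison with $e^{-kr_\star}$ for each $k$ shows that $\xi$ is rapidly decreasing.

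Consider the two solutions of $\mathcal MZ=0$ fixed as follows. The first is analytic at $y=0$, with $Z(0)=1$. The second has $mZ$ bounded, with $Z(Y)=1$. Their Wronskian in $y$, taken at $Y$, stays away from zero as $\sigma\to\infty$. If it did not, a subsequence would converge to a nonzero solution of $\mathcal M_\infty Z=0$ that is analytic at $0$ and grows at most like a power. But the analytic solution is
\[
e^{-y/2}\,{}_1F_1\big(\tfrac{\nu+\tau}2;1+\nu;y\big),
\]
which grows like $e^{y/2}$ times a power because $\nu$ is not real.

Let $\mathbb D$ be the disc $|y|<2Y$. For functions analytic in $\mathbb D$ and continuous on $y\ge0$, put
\[
\|h\|=\sup_{\mathbb D}|h|+\sup_{y\ge Y}|mh| .
\]
We solve $\mathcal MZ=h$ by a Frobenius series in $\mathbb D$ and by \eqref{maxp} on $y\ge Y$. We then match at $Y$ by adding the two homogeneous solutions. The result is the unique solution of finite norm, and it obeys
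\begin{align}
\|Z\|\le C\|h\| .
\label{resolv}
\end{align}

\noindent{\bf (b) Existence and uniqueness of the shifted mode:}

\medskip
Let $|\eta|\le\sigma^{-K}$ with $K$ large. On a neighbourhood of $\overline{\mathbb D}$, eqns.~\eqref{e1} and \eqref{e2} have the form
\[
\big(\partial_y\,2\sigma f\,\partial_y+\nu\,\partial_y\big)(\phi,Z)^T=\mathsf A\,(\phi,Z)^T,
\]
with $\mathsf A$ analytic and uniformly bounded. The function $2\sigma f=(y+2\sigma\eta\hat g)/r$ has exactly one zero there, at $y_h=\mathcal O(\sigma\eta)$. For $\eta=\epsilon$ this zero is the event horizon. It is a regular singular point whose exponents are $0$ and a non-real number close to $-\nu$. Each value of $(\phi,Z)$ at $y_h$ therefore determines one solution analytic in $\mathbb D$. These ingoing solutions are holomorphic in $(\omega,\eta)$ and uniformly bounded.

On $y\ge Y$ we multiply the equations by $f_0/f$ and obtain
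\begin{align}
\mathcal D_0\phi=\eta R_1,\qquad \mathcal MZ=c_0\phi+\eta R_2 .
\end{align}
The $R_i$ are linear in $\phi,\phi',Z,Z'$. Their coefficients are holomorphic in $(\omega,\eta)$ and bounded by $\sigma^KE^{1/3}$, since each contains a factor $E$ or $E^{1/2}$.

The condition on $\phi$ at infinity is equivalent to
\[
\phi=\alpha\phi_{\rm up}+\eta\int_r^\infty G(r,\tilde r)\,R_1(\tilde r)\,d\tilde r,
\]
where $G$ is the variation of constants kernel of $\mathcal D_0$. Solutions of \eqref{D0} grow at most like a power at $r=1$ and exponentially at infinity, so $|G|+|\partial_rG|\le\sigma^Ke^{C\tilde r}$. The condition on $Z$ at infinity says that $Z$ is the solution \eqref{maxp} with source $c_0\phi+\eta R_2$. In the norm
\[
\sup_{y\ge Y}E^{1/6}\big(|\phi|+|\phi'|+|Z|+|Z'|\big),
\]
the terms containing $\eta$ define an operator of size at most $\sigma^K|\eta|$. After the radius in $\eta$ is reduced by a power of $\sigma$, the Neumann series converges. It gives all solutions that obey the conditions at infinity, labelled by $\alpha$ and $Z(Y)$. They are holomorphic in $(\omega,\eta)$, and their data at $Y$ are bounded by a power of $\sigma$.

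The QNMs are the zeros of the determinant $\Delta(\omega,\eta)$ that matches the two families at $Y$. At $\eta=0$ the system is triangular. So $\Delta(\omega,0)$ is, up to sign, the product of $2i\omega\Ain/(wf_0)|_Y$ and the matter Wronskian of part (a). It has one simple zero in $\Omega$, and $|\Delta(\omega,0)|\ge\sigma^{-K}$ on $\partial\Omega$. Cauchy's estimate gives $|\Delta(\omega,\eta)-\Delta(\omega,0)|\le\sigma^K|\eta|$.

By Rouch\'e's theorem, for $|\eta|\le\sigma^{-3K}$ there is exactly one zero $\omega(\eta)$ in $\Omega$. It is simple, and hence holomorphic in $\eta$. Applying Cauchy's estimate to $\omega(\eta)$, we find for the physical frequency
\begin{align}
\omega^\Theta_n=\omega_n+\epsilon\,\dot\omega+\mathcal O(\sigma^Ke^{-2\sigma}),
\label{taylor}
\end{align}
where a dot denotes $d/d\eta$ at $\eta=0$.

\medskip\noindent{\bf (c) Evaluation of the shift:}

\medskip
From here on $\nu=-4iM\omega_n$. Because the zero is simple, the mode function can be chosen holomorphic in $\eta$ near $0$. At $\eta=0$ it has $\phi=\phi_n$, $\alpha=\Aout$ and $Z=Z_0\equiv\mathcal M^{-1}(c_0\phi_n)$. It is analytic throughout $\mathbb D$, so \eqref{ident} applies to it even though the horizon has moved. Differentiating \eqref{ident} and using \eqref{e1}, we get
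\begin{align}
\dot\omega=-\frac{iB}{\Aout^2}\;\fp_1^\infty w\,\phi_n\,j\;dr,\qquad
j=\dot U_{11}\phi_n-\Big(\frac{\hat g\phi_n'}{r}\Big)'+2\sigma c_0Z_0 ,
\label{first}
\end{align}
with $B$ and $\Aout$ of the relevant parity.

Let $\simeq$ denote equality up to $\mathcal O(\sigma^{-1}e^{-|y|/4})$, both on $\mathbb D$ and on $y\ge0$. The middle term of $j$ gives
\begin{align}
-\frac1{2\sigma}\Big(\frac{\hat g\phi_n'}r\Big)'\simeq e^{-y}\phi_n'(1)=e^{-y}\,\frac{U_0(1)}{1+\nu}.
\end{align}
Here $U_0(1)=L-3$ for odd parity, and $U_0(1)=(L^2-2L+3)/(L+1)$ for even parity.

In $\dot U_{11}$ only two kinds of term are of order $\sigma$. One is the variation $-\hat q$ of $rf'$ and of $H$. The other is $f_0\hat s$, for which $f_0\hat s/2\sigma\simeq ye^{-y}$. Thus
\begin{align}
\frac{\dot U_{11}\phi_n}{2\sigma}\simeq e^{-y}\quad\text{(I, II)},\qquad
\frac{\dot U_{11}\phi_n}{2\sigma}\simeq e^{-y}\Big[\frac{2\lambda(L+y)}{(L+1)^2}-1\Big]\quad\text{(III)}.
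\end{align}

For the last term of $j$ we have $c_0\phi_n\simeq\sqrt\lambda\,W_\infty e^{-y/2}$. Here $W_\infty=1$ in case II and $W_\infty=(L-1+y)/(L+1)$ in case III. The limiting matter equation can be solved by inspection, because
\[
\mathcal M_\infty(e^{-y/2}\chi)=e^{-y/2}\big[y\chi_{yy}+(1+\nu-y)\chi_y-\tfrac12(\nu+\tau)\chi\big].
\]
The solution of $\mathcal M_\infty Z_\infty=\sqrt\lambda\,W_\infty e^{-y/2}$ is
\begin{align}
Z_\infty=-\frac{2\sqrt\lambda}{2+\nu}\,e^{-y/2}\quad\text{(II)},\qquad
Z_\infty=-\frac{2\sqrt\lambda\,(L+1+y)}{(L+1)(L+2+\nu)}\,e^{-y/2}\quad\text{(III)}.
\end{align}
Since $\mathcal M(Z_0-Z_\infty)\simeq0$, eqn.~\eqref{resolv} gives $\|Z_0-Z_\infty\|=\mathcal O(1/\sigma)$.

Collecting the three terms, we have $j/2\sigma\simeq e^{-y}J(y)$ with
\begin{align}
J_{\rm I}&=\frac{L-3}{1+\nu}+1,\qquad J_{\rm II}=J_{\rm I}-\frac{2\lambda}{2+\nu},\nonumber\\
J_{\rm III}&=\frac{L^2-2L+3}{(L+1)(1+\nu)}-1+\frac{2\lambda}{(L+1)^2}\Big[L+y-\frac{(L+y)^2-1}{L+2+\nu}\Big].
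\end{align}
We also have $w\phi_n=e^\nu(y/2\sigma)^\nu\big[1+\mathcal O(\sigma^{-1}|y|e^{C|y|/\sigma})\big]$. The finite part over $0<y<Y$ of $y^\nu$ times an analytic function is bounded by $C$ times the supremum of that function on $\mathbb D$. The errors therefore remain $\mathcal O(1/\sigma)$ after integration, and
\begin{align}
\fp_1^\infty w\phi_nj\,dr=e^\nu(2\sigma)^{-\nu}\,\Gamma(1+\nu)\,\big[\langle J\rangle+\mathcal O(1/\sigma)\big].
\label{avg}
\end{align}
The average is defined by $\langle y^k\rangle=(1+\nu)_k$. The square bracket in $J_{\rm III}$ has average $(L+1)/(L+2+\nu)$, which gives
\begin{align}
\langle J_{\rm III}\rangle=\frac{L\lambda-4\nu-\nu^2}{(1+\nu)(L+2+\nu)} .
\end{align}

\subsection{Results for the QNM spectrum}
\label{res}

We now combine \eqref{taylor}, \eqref{first}, \eqref{avg} and \eqref{chand}, and restore $M$. \emph{For each $l\ge2$, each Schwarzschild mode $\omega_n$ and all sufficiently small $\Theta/M^2$, each of the three problems has exactly one QNM near $\omega_n$. Its frequency is}
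\begin{align}
\boxed{\;\omega_n^\Theta=\omega_n-\frac{iB\,e^{\nu}\,\Gamma(1+\nu)}{\Aout^2}\;\mathcal C\,
\Big(\frac{2M^2}{\Theta}\Big)^{-\nu}\,\frac{e^{-M^2/\Theta}}{\sqrt{\pi\Theta}}\,
\Big[1+\mathcal O\Big(\frac{\Theta}{M^2}\Big)\Big]\;}
\label{main}
\end{align}
\emph{where $\nu=-4iM\omega_n$, the constants $B$ and $\Aout$ are those of the Schwarzschild Regge--Wheeler equation, and}
\begin{align}
\mathcal C_{\rm I}=\frac{\lambda+\nu}{1+\nu},\qquad
\mathcal C_{\rm II}=\frac{\nu(\nu+2-\lambda)}{(1+\nu)(2+\nu)},\qquad
\mathcal C_{\rm III}=\frac{(L\lambda+3\nu)(L\lambda-4\nu-\nu^2)}{(L\lambda-3\nu)(1+\nu)(L+2+\nu)} .
\end{align}
These coefficients vanish only at real $\nu$, so the leading term is never zero.

The modulus of the shift scales as $\sigma^{1/2+4M|{\rm Im}\,\omega_n|}e^{-\sigma}$. More strongly damped modes are thus displaced by higher powers of $M^2/\Theta$. This is an explicit form, for the Gaussian, of the sensitivity of overtones to near-horizon changes seen numerically in \cite{kz}. The phase of the shift advances as $4M\,{\rm Re}\,\omega_n\ln\sigma$, so each mode spirals into its Schwarzschild value. A related spiral was found for a thin shell in \cite{leung}.

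\medskip\noindent{\bf (a) Loss of isospectrality:}

\medskip
Subtracting the coefficients gives
\begin{align}
\mathcal C_{\rm I}-\mathcal C_{\rm III}&=\frac{2\lambda\,[L\lambda+(L-3)\nu]}{(L\lambda-3\nu)(L+2+\nu)},\\
\mathcal C_{\rm III}-\mathcal C_{\rm II}&=\frac{2L\lambda\,(L\lambda-5\nu-\nu^2)}{(2+\nu)(L\lambda-3\nu)(L+2+\nu)} .
\end{align}
Both numerators have only real roots, while $\nu$ is not real. Therefore \emph{for each mode and all sufficiently small $\Theta>0$, the even frequency differs from the odd frequency}, whether or not the matter is excited in the odd sector. The splitting is of the same order as the shift itself. For this matter model, the question raised in \cite{dpg} has a negative answer.

\medskip\noindent{\bf (b) Higher orders for odd parity:}

\medskip
In case I, put $X=r\phi_n$. Then $j=-r(\hat gX'/r^3)'$, and an integration by parts in \eqref{first} gives
\begin{align}
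\omega_n^\Theta-\omega_n=-\frac{iB}{\Aout^2}\;\fp_1^\infty\frac{g\,(wX)'X'}{r^3}\,dr+\mathcal O(\sigma^Ke^{-2\sigma}).
\label{allord}
\end{align}
The relative error of this formula is exponentially small.

Write $x=r-1$ and $X=\sum_kX_kx^k$, with $X_0=1$ and $X_{-1}=0$. Eqn.~\eqref{D0} gives
\begin{align}
(k+1)(k+1+\nu)X_{k+1}=\big[\lambda+\nu-k(k-3+2\nu)\big]X_k-\nu(k-2)X_{k-1}.
\end{align}
This recurrence determines the coefficients $b_k$ in
\[
\frac{(wX)'X'}{r^2}=\nu e^\nu X_1\,x^{\nu-1}\,(1+b_1x+b_2x^2+\cdots).
\]
We expand $\hat g\,e^{y}/r$ in $1/\sigma$ at fixed $y$ and integrate term by term. The remainders are bounded as in \eqref{avg}. The result is the complete asymptotic series
\begin{align}
2M(\omega_n^\Theta-\omega_n)\sim-\frac{iB\,e^\nu\,\Gamma(1+\nu)}{\Aout^2}\,\mathcal C_{\rm I}\,\epsilon\,(2\sigma)^{-\nu}
\Big[1+\frac{d_1}{2\sigma}+\frac{d_2}{(2\sigma)^2}+\cdots\Big].
\label{series}
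\end{align}
Its coefficients are rational in $\nu$ and $L$, and the first two are
\begin{align}
d_1&=\nu b_1-\tfrac12(\nu)_2=\lambda+\frac{\nu(\nu-1)}2+\frac{\nu}{2+\nu}\Big[L-\nu+\frac{\nu(1+\nu)}{\lambda+\nu}\Big],\nonumber\\
d_2&=(\nu)_2\,b_2-\tfrac12(\nu)_3\,b_1+\tfrac18(\nu)_4-2\nu .
\end{align}

The same derivation covers two variants in the literature. The authors of \cite{dpg} keep only the first term of \eqref{gexp}, and this leaves \eqref{main} unchanged. The spin 2 potential of \cite{bd} has an extra $2q/r^2$ in $U_{11}$, and this replaces $\mathcal C_{\rm I}$ by $\mathcal C_{\rm I}+2$ in \eqref{main}.

\medskip\noindent{\bf (c) Comparison with WKB:}

\medskip
A WKB formula of fixed order, with or without Pad\'e resummation, depends only on finitely many derivatives of the potential at its peak. The Regge--Wheeler peak lies at $r>3M$, where all those derivatives change by $\mathcal O(e^{-9M^2/4\Theta})$. Any such formula that is regular at $\Theta=0$ predicts a shift of at most this order. By \eqref{main}, the ratio of the WKB shift to the true shift tends to zero as $\Theta\to0$.

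We illustrate moderate values of $\Theta$ with the mode $l=2$, $n=0$. It has $M\omega_0=0.373672-0.088962i$ and $B=0.126902+0.020315i$ \cite{leaver85,zbc}. In terms of Leaver's coefficients \cite{leaver85}, with $a_0=1$, one has $\Aout=e^\nu\sum a_k$. Summing twelve terms by hand and estimating the tail geometrically gives $\Aout\approx-1.03+0.06i$. Eqn.~\eqref{series} then reads
\begin{align}
M(\omega_0^\Theta-\omega_0)\approx0.026\,e^{-1.37i}\,\epsilon\,(2\sigma)^{0.356+1.495i}
\Big[1+\frac{5.8-1.9i}{2\sigma}+\frac{18.5+9.2i}{(2\sigma)^2}\Big].
\label{num}
\end{align}
For the same mode, $\mathcal C_{\rm III}/\mathcal C_{\rm I}\approx0.77+0.32i$ and $\mathcal C_{\rm II}/\mathcal C_{\rm I}\approx-0.49+0.05i$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\Theta/M^2$ & Eqn.~\eqref{num} & 16th order WKB--Pad\'e \cite{lut} & 6th order WKB \cite{dpg}\\
\hline\hline
0.1 & $-0.17+0.02i$ & & $9.6+2.2i$\\
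0.1225 & $-0.90+0.38i$ & $-1.04+0.36i$ & \\
0.16 & $-4.1+4.2i$ & $-4.4+4.0i$ & \\
0.2 & $-8+17i$ & & $967+442i$\\
0.2025 & $-8+19i$ & $-11.5+17.9i$ & \\
\hline
\end{tabular}
\caption{The shift $10^4M(\omega_0^\Theta-\omega_0)$ for $l=2$ in case I. The third column is from Table II of \cite{lut}, where $h^2=4\Theta$. As $\Theta\to0$, that calculation misses $\omega_0$ by about $0.15$ in these units. The last column is measured from the Schwarzschild value given in \cite{dpg}.}
\label{tab}
\end{table}

Tab.~\ref{tab} compares \eqref{num} with published values. Our entries come from a truncated asymptotic series and carry no certified error at finite $\Theta$. With no fitted parameter, they agree with the resummed results of \cite{lut} to about $15\%$ of the shift or better. The sixth order values of \cite{dpg} are more than fifty times larger.

\subsection{Observational aspects of the $\Theta$-correction}
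\label{obs}

Eqn.~\eqref{num} puts the fractional change of the fundamental frequency at about $3\times10^{-9}$ for $\Theta=0.05M^2$, $4\times10^{-5}$ for $\Theta=0.1M^2$ and $5\times10^{-3}$ for $\Theta=0.2M^2$. A measurement of this mode to one part in $10^3$ would thus be sensitive only to $\sqrt\Theta\gtrsim0.4M$. A horizon exists only for $\sqrt\Theta\lesssim0.525M$ \cite{nss,bd}, so the accessible window is narrow.

The star cluster considered in \cite{dpg}, with $M=10^5M_\odot$ and $\sqrt\Theta\sim10^7$ km, has $\sqrt\Theta\approx70M$. It has no horizon, and black hole QNMs do not describe it.

\section{Conclusion}
\label{conc}

We have determined analytically how Gaussian smearing displaces the gravitational QNMs of a Schwarzschild black hole. The correction is produced in a layer of thickness $\Theta/M$ at the horizon. It is given in both parities by eqn.~\eqref{main}, and for the odd parity equation of \cite{dpg} it is given to exponential accuracy by eqn.~\eqref{allord}. The odd and even frequencies separate at leading order. The exterior is mode stable for $l\ge2$ whenever there is a horizon, and the identity \eqref{Ut} behind this holds for any nonlinear electrodynamics $\mathcal L(F)$ with $\mathcal L_F>0$.

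The frequency formulae are asymptotic at fixed $l$ and $n$. They do not cover purely imaginary modes or nearly extremal holes, where numerical methods are still needed. Cases II and III also rest on a matter model, whose angular sound speed $\sqrt\kappa$ exceeds that of light for $r^2>12\Theta$. It would be of interest to make the estimates uniform in $n$, and so to find the overtone at which the spectrum ceases to resemble that of Schwarzschild.

\end{document}
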